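# Saddle connections in homology classes modulo $q$: all moduli, with an error term that decreases in $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magee and Rühr counted the saddle connections of length at most $L$ in a homology class modulo $q$, on almost every surface in a stratum. Their error term is $O(q^{\alpha}L^{2-\eta})$ with $\alpha>0$, for $q$ coprime to a fixed integer. We treat every modulus and obtain the error term $O(\min\{L^{2-\eta},\,1+L^2/q^2\})$. We also extend the count to affine invariant manifolds. There are two new tools: a congruence version of Masur's quadratic upper bound, valid on every surface, and a Brooks–Burger transfer principle for the $\mathrm{SL}_2(\mathbb R)$ action on any affine invariant manifold.

## 1. Introduction

### Setting

Let $S$ be a closed oriented surface of genus $g$ and $\Sigma\subset S$ a finite nonempty set. Let $\mathcal T$ be the Teichmüller space of unit-area translation structures on $(S,\Sigma)$ with prescribed cone angles. Put
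$$G=\mathrm{SL}_2(\mathbb R),\qquad \Lambda=H_1(S,\Sigma;\mathbb Z),\qquad H=H_1(S;\mathbb Z)\subset\Lambda,\qquad \Lambda_q=\Lambda/q\Lambda .$$

We write an affine invariant manifold, that is, a $G$-orbit closure [EMM], as $M=\Gamma\backslash X$. Here $X$ is a connected component of the preimage of $M$ in $\mathcal T$, taken after resolving self-intersections, and $\Gamma$ is its stabilizer in the pure mapping class group. The affine probability measure on $M$ and its lift to $X$ are both denoted by $\mu$. The basic example is a component of a stratum with its Masur–Veech measure.

Saddle connections are oriented. A *family* $\mathcal C$ assigns measurably to each $x\in X$ a set $\mathcal C(x)$ of saddle connections, compatibly with $G$ and $\Gamma$. For $\xi\in\Lambda_q$ put
$$N(x;L,\xi)=\#\{\gamma\in\mathcal C(x): |\gamma|\le L,\ [\gamma]\equiv\xi \bmod q\}.$$
Let $c(\mathcal C)$ be the Siegel–Veech constant of $\mathcal C$. For a $\Gamma$-orbit $O\subset\Lambda_q$, let $\mathcal C_O$ be the subfamily with classes in $O$. Define
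$$c_q(\xi)=\frac{c(\mathcal C_{\Gamma\xi})}{|\Gamma\xi|},\qquad E(x;L,\xi)=N(x;L,\xi)-\pi c_q(\xi)L^2 .$$

### Previous results

For $q=1$, Masur [Mas] proved $N\ll_x L^2$ on every surface. Eskin and Masur [EM] proved $E=o(L^2)$ almost everywhere. Nevo, Rühr and Weiss [NRW] improved this to $E\ll_x L^{2-\eta}$ on any $M$.

For varying $q$, the best result I know is due to Magee and Rühr [MR], with an appendix by Gutiérrez-Romo. On a component of a stratum with $g\ge2$, for almost every $x$,
$$E(x;L,\xi)\ll_x q^{\alpha}L^{2-\eta}\qquad\text{if }\gcd(q,Q_0)=1 .\tag{1}$$
Their proof gives an exponent $\alpha$ of order $g^2$. It extends Magee's uniform spectral gap for congruence covers of strata [Mag], which uses Rauzy–Veech induction. For a single affine invariant manifold, the spectral gap is due to Avila and Gouëzel [AG].

### New results

For $z,z'\in\Sigma$, define $\Omega_q\subset\Lambda_q$ as follows.

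- If $z\ne z'$, it is the set of classes with boundary $z'-z$, so $|\Omega_q|=q^{2g}$.
- If $z=z'$, it is the set of unimodular vectors of $H/qH$, so $|\Omega_q|=q^{2g}\prod_{p\mid q}(1-p^{-2g})$.

**Theorem 1.** *Let $M$ be a component of a stratum with $g\ge2$. Let $\mathcal C$ be the family of all saddle connections from $z$ to $z'$, or any subfamily. There is $\eta=\eta(M)>0$ such that, for almost every $x$, all $q\ge1$, all $\xi\in\Lambda_q$ and all $L\ge1$,*
$$|E(x;L,\xi)|\le C_x\min\Big\{L^{2-\eta},\ 1+\frac{L^2}{q^2}\Big\}.\tag{2}$$
*Both $N$ and $c_q$ vanish outside $\Omega_q$. For $\xi\in\Omega_q$,*
$$c_q(\xi)=\frac{c(\mathcal C)}{|\Omega_q|}\quad(q\text{ odd}),\qquad c_q(\xi)=\frac{|\Omega_2|}{|\Omega_q|}\,c_2(\xi\bmod 2)\quad(q\text{ even}).\tag{3}$$

Thus (1) holds with $Q_0=1$ and $\alpha=0$. Up to an additive constant, it even holds with any $\alpha>-2$, since (2) gives
$$E(x;L,\xi)\ll_x 1+q^{-2+2\theta}L^{2-\theta\eta}\qquad(0<\theta\le1).$$
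Splitting the sum at $q=L^{\eta/2}$ also gives an estimate of Elliott–Halberstam type:
$$\sum_{q\le Q}\ \max_{\xi\in\Lambda_q}|E(x;L,\xi)|\ll_x L^{2-\eta/2}+Q .$$
This saves a power of $L$ for $Q$ as large as $L^{2-\varepsilon}$.

The first tool holds on every surface.

**Theorem 2.** *For every $x\in\mathcal T$ there is $C_x$ such that, for all $q\ge1$, $\xi\in\Lambda_q$ and $L>0$, at most $C_x(1+L^2/q^2)$ saddle connections of length at most $L$ lie in the class $\xi$.*

The flat torus shows that this order of magnitude cannot be lowered in general.

A unitary representation *has a spectral gap* if it has no almost invariant unit vectors. For a unitary representation $(\rho,V)$ of $\Gamma$, let $L^2(M;\rho)$ be the space of $F:X\to V$ such that $F(fx)=\rho(f)F(x)$ for $f\in\Gamma$ and $\int_M\|F\|^2d\mu<\infty$. The group $G$ acts on it unitarily.

**Theorem 3.** *Let $M$ be any affine invariant manifold and $\rho$ any unitary representation of $\Gamma$ on a separable Hilbert space. If $\rho$ has a spectral gap, then so does the representation of $G$ on $L^2(M;\rho)$.*

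This is the analogue of the principle of Brooks [Br] and Burger [Bu1] for Riemannian covers. Magee [Mag, §1.1] observes that their principle does not obviously apply here, because the foliated Laplacian is not elliptic. Our proof uses no symbolic coding, so it is not confined to strata.

For $k\ge2$, let $\mathcal Q_k$ consist of all prime powers and all $k$-th-power-free integers.

**Theorem 4.** *Let $M$ be any affine invariant manifold and $\mathcal C$ a family. Assume that either*

*(a) $\mathcal C$ consists of closed saddle connections, or*

*(b) no nonzero vector of $H$ has a finite $\Gamma$-orbit.*

*Then there is $\eta=\eta(M,k)>0$ such that (2) holds for almost every $x$, all $q\in\mathcal Q_k$, all $\xi\in\Lambda_q$ and all $L\ge1$.*

**Corollary 5.** *Let $\Gamma(q)$ be the kernel of the action of $\Gamma$ on $H/qH$. For any affine invariant manifold, the covers $\Gamma(q)\backslash X$ with $q\in\mathcal Q_k$ have a uniform spectral gap. For components of strata with $g\ge2$, this holds over all $q\ge1$.*

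As in [MR], we obtain no numerical value of $\eta$. The restriction to $\mathcal Q_k$ comes only from the available expansion theorem for linear groups; see Proposition 9.

## 2. Results used

Write $g_t=\operatorname{diag}(e^t,e^{-t})$ and $K=\mathrm{SO}(2)$, with Haar probability measure $dk$. Let $\ell(x)$ be the length of a shortest saddle connection. It is bounded above on $\mathcal T$.

**(A) The Eskin–Masur estimates** ([EM, Theorems 5.1, 5.2 and Lemma 5.5]; see also [AFM, Lemma 6.4] and [NRW, §2]). Uniformly in $x\in\mathcal T$ and $0<r\le16$,
$$\#\{\gamma:|\gamma|\le r\}\ll (r/\ell(x))^{5/4}.$$
For every $x$, we have $\sup_{t\ge0}\int_K\ell(g_tkx)^{-3/2}dk<\infty$. For every $M$, we have $\ell^{-7/4}\in L^1(M)$.

**(B) The Siegel–Veech formula** [V2]. For any family and any Borel function $\psi\ge0$,
$$\int_M\sum_{\gamma\in\mathcal C(x)}\psi(\operatorname{hol}\gamma)\,d\mu=c(\mathcal C)\int_{\mathbb R^2}\psi .$$
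Indeed, by (A) the left side defines a $G$-invariant Radon measure on $\mathbb R^2\setminus\{0\}$.

**(C) The spectral gap on $M$** [AG]. The representation of $G$ on the space $L^2_0(M)$ of mean-zero functions has a spectral gap. In particular, $g_t$ is ergodic.

**(D) Decay of matrix coefficients** ([Ra]; [NRW, Theorem 3.2 and the comment after it]). If a unitary representation of $G$ has a spectral gap, there are $C>0$ and $\kappa\in(0,1]$ such that
$$|\langle g_tF,F'\rangle|\le Ce^{-\kappa|t|}\mathcal S(F)\mathcal S(F').$$
Here $\mathcal S(F)=\|F\|+\|\partial_\theta F\|$, and $\partial_\theta$ generates $K$. We also use the standard fact that finite sums and arbitrary multiples of representations with a spectral gap have one.

**(E) Period coordinates and hyperbolicity.** There is a $\Gamma$-invariant subspace $T\subset H^1(S,\Sigma;\mathbb R)$ such that the real and imaginary periods $(a,b)$ define a local diffeomorphism from the cone $\mathbb R_{>0}X$ to $T\times T$. The group $G$ acts linearly on the pair $(a,b)$. The area is the cup product $\langle a,b\rangle$, and $\mu$ is a smooth positive measure on $X$.

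The Avila–Gouëzel–Yoccoz norm on $T$ is
$$\|v\|_x=\sup_\gamma |v(\gamma)|/|\gamma|,$$
where $\gamma$ runs over the saddle connections of $x$. It is continuous in $x$ and $\Gamma$-equivariant [AGY, §2.2.2]. By definition, $\|v\|_{hx}\le\|h\|\,\|v\|_x$ for $h\in G$, with equality for $h\in K$. We give $X$ the Finsler metric $\|(u,v)\|_x=\|u\|_x+\|v\|_x$.

Put
$$T^0_x=\{v\in T:\langle a,v\rangle=\langle b,v\rangle=0\}.$$
Then $T=\mathbb Ra\oplus\mathbb Rb\oplus T_x^0$, and $T^0_x$ is constant along $G$-orbits. If $T_x^0\neq0$, let $B_t(x)=\sup_{0\ne v\in T_x^0}\|v\|_{g_tx}/\|v\|_x$. Then
$$\tfrac1t\log B_t\longrightarrow\lambda<1\qquad\text{almost everywhere and in }L^1(M).\tag{4}$$
This is Forni's theorem [Fo, §2] that the second Kontsevich–Zorich exponent of every ergodic invariant probability measure is less than $1$. Relative cohomology adds only zero exponents, and the $L^1$ convergence follows from $|\log B_t|\le t$.

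The group-theoretic results we need are stated in §6.

## 3. Proof of Theorem 2

The idea is that two congruent saddle connections with nearby directions force the existence of a much shorter one. The first lemma is a form of the classical coarea argument for cycles of codimension one.

**Lemma 6.** *Let $\gamma_1,\dots,\gamma_m$ be saddle connections on a translation surface, with $\sum[\gamma_i]=nw$ for some $n\ge1$ and $w\in\Lambda\setminus\{0\}$. Then the surface has a saddle connection of length at most $\frac1n\sum|\gamma_i|$.*

*Proof.* View $c=\sum\gamma_i$ as an integer chain on the finite graph $\bigcup\gamma_i$. Lift the graph to the universal cover of $S\setminus\Sigma$. For a point $p$ off the lifted graph, let $I(p)$ be the algebraic intersection number of $c$ with the projection of a path from a fixed base point to $p$. Every deck transformation $\tau$ satisfies $I(\tau p)=I(p)+n\,(w\cdot\tau)$.

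For $0\le j<n$ put $I_j=\lfloor (I+j)/n\rfloor$. Then
$$I_j(\tau p)=I_j(p)+w\cdot\tau,\qquad \sum_jI_j=I .$$
The jumps of $I_j$ across edges therefore descend to an integer chain $c_j$ on the graph, with boundary in $\Sigma$. This chain has the same intersection numbers as $w$ with all loops in $S\setminus\Sigma$. By Lefschetz duality, $[c_j]=w$.

Each $I_j$ is a nondecreasing function of $I$. So on each edge the coefficients of the $c_j$ have a common sign, and they add up to the coefficient of $c$. Hence some $c_j$ has length at most $\frac1n\sum|\gamma_i|$.

Decompose this $c_j$, without cancellation, into loops and paths with endpoints in $\Sigma$. One piece is nonzero in $\Lambda$. Tighten it to a geodesic, and if the result is a regular closed geodesic, slide it to the boundary of its cylinder. We obtain a nonempty chain of saddle connections of no greater length. ∎

**Proposition 7.** *For all $y\in\mathcal T$, $q\ge1$ and $\xi\in\Lambda_q$, the set $\mathcal A$ of saddle connections on $y$ of length at most $2q$ and class $\xi$ satisfies $|\mathcal A|\ll\ell(y)^{-3/2}$. The implied constant depends only on the stratum.*

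*Proof.* Write $\ell=\ell(y)$, $J=\log(2+1/\ell)$ and $d=\operatorname{rank}\Lambda$. A dyadic interval means an interval $[2^j,2^{j+1})$ with $j\in\mathbb Z$.

*Step 1. For every homomorphism $\varphi:\Lambda\to\mathbb R$, the nonzero numbers $|\varphi(\gamma)|$, $\gamma\in\mathcal A$, meet $O(J)$ dyadic intervals, uniformly in $\varphi$.*

Take every second interval that is met, and choose one saddle connection for each. This gives $\gamma_1,\dots,\gamma_m\in\mathcal A$ with $|\varphi(\gamma_{i+1})|>2|\varphi(\gamma_i)|>0$. The $2^m$ subset sums of the classes $[\gamma_i]$ are then distinct.

Write $[\gamma_i]=[\gamma_1]+qw_i$ and put $n=\lfloor2m/\ell\rfloor+1$. Suppose two different subsets have the same cardinality and the same value of $\sum w_i$ modulo $n$. The difference of their sums is a nonzero element of $qn\Lambda$. It is represented by saddle connections of total length at most $2qm$. Lemma 6 gives $\ell\le2m/n$, which is false. Therefore
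$$2^m\le(m+1)(1+2m/\ell)^d,$$
and so $m\ll J$.

*Step 2. Each gap between directions produces a short saddle connection.*

Only $O(1)$ saddle connections have a given direction, so it suffices to count directions. Divide the plane into four sectors and rotate. We may then consider only those elements of $\mathcal A$ whose holonomy $(u_\gamma,v_\gamma)$ satisfies $|v_\gamma|\le u_\gamma$.

Let $s_1<\dots<s_r$ be their distinct slopes, now represented by $\gamma_1,\dots,\gamma_r$. For $i<r$ put $\varepsilon_i=s_{i+1}-s_i\le2$, and apply the element of $G$ given by
$$(u,v)\mapsto\big(\varepsilon_i^{1/2}u,\ \varepsilon_i^{-1/2}(v-s_iu)\big).$$
On the new surface, $\gamma_i$ and $\gamma_{i+1}$ have total length at most $5q\varepsilon_i^{1/2}$. Their classes are congruent modulo $q$, and they are distinct because their holonomies differ. By Lemma 6, the new surface has a saddle connection $\beta_i$ of length at most $5\varepsilon_i^{1/2}$. On $y$ this gives
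$$|u_{\beta_i}|\le5,\qquad D_i:=|v_{\beta_i}-s_iu_{\beta_i}|\le5\varepsilon_i .\tag{5}$$
In particular, $|v_{\beta_i}|\le15$ and $|\beta_i|\le16$.

*Step 3. A given $\beta$ equals $\beta_i$ for $O(J^2/|\beta|)$ indices $i$.*

For these indices,
$$D_i=|v_\beta u_{\gamma_i}-u_\beta v_{\gamma_i}|\,/\,u_{\gamma_i}.$$
This vanishes for at most one $i$. By Step 1, applied to the numerator and the denominator, the nonzero values meet $O(J^2)$ dyadic intervals.

Fix one such interval $[D,2D)$. By (5), the corresponding slopes $s_i$ are $D/5$-separated. They lie in the interval
$$\{s\in[-1,1]:|v_\beta-su_\beta|<2D\}.$$
This interval has length at most $16D/|\beta|$. That is immediate if $|u_\beta|\ge|\beta|/4$. Otherwise $|v_\beta-su_\beta|\ge|\beta|/2$ on $[-1,1]$, so the interval is empty unless $D>|\beta|/4$, in which case the bound is trivial. Each dyadic interval thus accounts for at most $1+80/|\beta|\le96/|\beta|$ indices.

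*Conclusion.* By Step 3 and (A), summing over dyadic ranges of lengths,
$$r-1\ll J^2\sum_{|\beta|\le16}\frac1{|\beta|}\ll J^2\sum_{j\ge-4}2^j\Big(\frac{2^{-j}}{\ell}\Big)^{5/4}\ll J^2\ell^{-5/4}\ll\ell^{-3/2}.\qquad∎$$

*Proof of Theorem 2.* By monotonicity we may assume $L\ge q$. Put $e^t=L/q$.

Suppose $|\gamma|\le L$ and the direction of $k\operatorname{hol}\gamma$ is within $e^{-2t}$ of the vertical. Then $|g_tk\operatorname{hol}\gamma|\le2q$. The set of such $k\in K$ has measure $\gg e^{-2t}$. Taking $N$ to count all saddle connections, Proposition 7 and (A) give
$$N(x;L,\xi)\ll e^{2t}\int_KN(g_tkx;2q,\xi)\,dk\ll e^{2t}\int_K\ell(g_tkx)^{-3/2}dk\ll_x\frac{L^2}{q^2}.\qquad∎$$

Proposition 7 also bounds the main term. Applying (B) to the disc of radius $2q$ gives $4\pi q^2c(\mathcal C_O)\ll|O|\int_M\ell^{-3/2}d\mu$. Hence, for any $M$ and any family,
$$c_q(\xi)\ll_M q^{-2}.\tag{6}$$

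## 4. Proof of Theorem 3

We first treat exactly invariant sections, by Hopf's argument.

**Lemma 8.** *Let $\Gamma$ act unitarily on a separable Hilbert space $W$. Every measurable, $\Gamma$-equivariant, $G$-invariant map $F:X\to W$ is almost everywhere constant.*

*Proof.* After modifying $F$ on a null set, it is strictly $\Gamma$-equivariant and $g_t$-invariant on a conull set invariant under $\Gamma$ and the flow. By Lusin's theorem, this set contains a compact set $C$ on which $F$ is continuous and whose image in $M$ has measure greater than $1/2$. Since $\Gamma$ acts properly discontinuously, $F$ is continuous on $\Gamma C$.

Call a point of the conull set *good* if (4) holds there and its forward orbit spends an asymptotic proportion greater than $1/2$ of its time in $\Gamma C$. The first condition is omitted if $T^0=0$. Good points form a conull flow-invariant set.

Extend $F$ to the cone by scale invariance. Work in a period chart $U\times U'\subset T\times T$, with $U,U'$ convex. Put
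$$x(a,b)=\operatorname{diag}(1,\langle a,b\rangle^{-1})\cdot(a,b)\in X .$$
This point is on the flow orbit of the unit-area rescaling of $(a,b)$. So for almost every $(a,b)$ it is good and $F(x(a,b))=F(a,b)$. By Fubini, for almost every $(a,b_0,b_1)$, the point
$$x_s=x\big(a,(1-s)b_0+sb_1\big)$$
is good for $s=0$, for $s=1$, and for almost every $s\in[0,1]$.

The path $x_s$ has velocity $(0,v_s)$ with $\langle a,v_s\rangle=0$. Thus $v_s\in\mathbb Ra\oplus T^0_{x_s}$. The image of the path under $g_t$ has length
$$\int_0^1e^{-t}\|v_s\|_{g_tx_s}\,ds .$$
The integrand is at most $\|v_s\|_{x_s}$. It tends to zero whenever $x_s$ is good, by (4) and the inequality $\|a\|_{g_tx_s}\le e^{-t}$. Hence the distance between $g_tx_0$ and $g_tx_1$ tends to zero.

There are times $t_n\to\infty$ at which both points lie in $\Gamma C$. After passing to a subsequence, there are $f_n\in\Gamma$ such that $f_ng_{t_n}x_0$ and $f_ng_{t_n}x_1$ converge to the same point of $C$. Then
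$$\|F(x_0)-F(x_1)\|=\|F(f_ng_{t_n}x_0)-F(f_ng_{t_n}x_1)\|\to0 .$$
So $F(a,b)$ is essentially independent of $b$. The same argument with $g_{-t}$ shows that it is essentially independent of $a$. Thus $F$ is essentially constant in each chart, and $X$ is connected. ∎

We now show that almost invariant sections must oscillate at high frequency, and that their limiting directions of oscillation contradict (4). We use the microlocal defect measures of Gérard [Gé] and Tartar [Ta]. A related microlocal mechanism gives essential spectral gaps for random diffeomorphisms in the work of DeWitt and Dolgopyat [DD].

*Proof of Theorem 3.* Suppose $F_n\in L^2(M;\rho)$ are unit vectors with $\|F_n\circ h-F_n\|\to0$ uniformly on compact subsets of $G$.

Convolve with a fixed smooth compactly supported probability density on $G$, and renormalize. The derivatives of this density have integral zero, so we may assume
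$$\|ZF_n\|\to0\qquad\text{for all }Z\in\mathfrak{sl}_2(\mathbb R).\tag{7}$$
The functions $x\mapsto\|F_n(x)\|$ are nonnegative almost invariant unit vectors in $L^2(M)$. By (C),
$$\|F_n(\cdot)\|\to1\quad\text{in }L^2(M).\tag{8}$$
Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$.

*Step 1. For every compactly supported $\psi\in L^2(X)$,*
$$\lim_\omega\Big\|\int_X\psi F_n\,d\mu\Big\|=0 .\tag{9}$$

Let $V_\omega$ be the Hilbert space ultrapower of $V$. Since $\rho$ has a spectral gap, $V_\omega$ has no nonzero $\Gamma$-invariant vector. Let $R(\psi)\in V_\omega$ be the class of the sequence $\int\psi F_n\,d\mu$.

Take a relatively compact open set $U\subset X$ and a real orthonormal basis $(\psi_j)$ of $L^2(U)$. Bessel's inequality, applied to finite partial sums, gives
$$\sum_j\|R(\psi_j)\|^2\le\lim_\omega\int_U\|F_n\|^2d\mu<\infty .$$
So $F=\sum_j\psi_jR(\psi_j)$ lies in $L^2(U;V_\omega)$. It is the unique such function with $R(\psi)=\int\psi F\,d\mu$ for all $\psi\in L^2(U)$.

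By uniqueness, these functions glue to a map $F:X\to V_\omega$ that is $\Gamma$-equivariant and $G$-invariant. Its values lie in a separable $\Gamma$-invariant subspace. By Lemma 8, $F$ is constant. Its value is $\Gamma$-invariant, hence zero. This proves (9).

*Step 2. An invariant measure on the cosphere bundle $S^*X$.*

Let $P$ be a bounded operator on scalar $L^2(X)$ with compactly supported Schwartz kernel. It acts on $V$-valued functions as $P\otimes1$, with the same norm. Put
$$\Theta(P)=\lim_\omega\int_X\langle PF_n,F_n\rangle\,d\mu .$$
By (9), $\Theta$ vanishes on operators of rank one. By approximation, it vanishes on compact operators.

A classical pseudodifferential operator of order $0$, with compactly supported kernel and zero principal symbol, is compact. So on operators of order $0$, the functional $\Theta$ depends only on the principal symbol. It thus defines a linear functional on $C_c^\infty(S^*X)$.

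This functional is positive. Indeed, $\Theta(P^*P)\ge0$. If $p\ge0$ is a symbol and $\chi\in C_c^\infty(X;\mathbb R)$ equals $1$ on the projection of its support, then
$$p+\varepsilon\chi^2=(\chi\sqrt{p+\varepsilon})^2\qquad\text{for every }\varepsilon>0.$$
So the functional is a Radon measure $\nu$ on $S^*X$. It has three properties.

1. *It projects to $\mu$.* Take $P$ to be a multiplication operator and use (8).
2. *It is invariant under $\Gamma\times G$.* Conjugating $P$ by a diffeomorphism transports its principal symbol by the cotangent lift. For $f\in\Gamma$ we have $F_n\circ f=\rho(f)F_n$, and the unitary $\rho(f)$ commutes with $P\otimes1$. For $h\in G$ we have $F_n\circ h-F_n\to0$ in $L^2_{\rm loc}$.
3. *It is supported on covectors that annihilate the $G$-orbits.* If $P$ has order $-1$ and principal symbol $p$, then $PZ$ has order $0$ and principal symbol $i\,p(x,\zeta)\,\zeta(Z_x)$. By (7), $\Theta(PZ)=0$. Since $p$ is arbitrary, $\zeta(Z_x)=0$ for $\nu$-almost every $(x,[\zeta])$.

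Thus $\nu$ descends to a $G$-invariant probability measure on $\Gamma\backslash S^*X$, again denoted by $\nu$.

*Step 3. No such measure exists.*

We have $T_xX=(\mathfrak{sl}_2(\mathbb R)\cdot x)\oplus(T_x^0\times T^0_x)$. If $T^0=0$, properties 1 and 3 already contradict each other.

Otherwise, a covector as in property 3 is a pair $\zeta=(\zeta_1,\zeta_2)$ of linear forms on $T^0_x$. The group $K$ rotates this pair, and $g_t\zeta=(e^{-t}\zeta_1,e^t\zeta_2)$. Let $\|\cdot\|^*_x$ be the dual norm on $(T_x^0)^*$, and put
$$|\zeta|_x=\max\Big\{\sqrt{\zeta_1(v)^2+\zeta_2(v)^2}:\ v\in T_x^0,\ \|v\|_x=1\Big\}.$$
This norm is $K$-invariant.

The cocycle $\sigma(h,x,\zeta)=\log(|h\zeta|_{hx}/|\zeta|_x)$ is bounded in absolute value by $2\log\|h\|$. By invariance of $\nu$, the map $h\mapsto\int\sigma(h,\cdot)\,d\nu$ is a homomorphism $G\to\mathbb R$. Since $G$ is perfect, it is zero.

On the other hand, $\|\zeta_2\|^*_{g_tx}\ge\|\zeta_2\|_x^*/B_t(x)$. Therefore
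$$\sigma(g_t,x,\zeta)\ge t-\log B_t(x)+\log\frac{\|\zeta_2\|^*_x}{|\zeta|_x}.\tag{10}$$
Let $k_\theta$ be rotation by $\theta$. Testing on a vector that realizes $|\zeta|_x$ gives
$$\|(k_\theta\zeta)_2\|_x^*\ge|\zeta|_x\,|\sin(\theta+\theta_0)|$$
for some $\theta_0$. The mean of $\log|\sin\theta|$ is $-\log2$, and $\nu$ is $K$-invariant. So the last term of (10) has integral at least $-\log 2$. Integrating (10) yields
$$\int_M\log B_t\,d\mu\ge t-\log2\qquad\text{for all }t>0 .$$
This contradicts (4). ∎

## 5. From expansion to counting

Let $\Lambda'\subset\Lambda$ be a primitive $\Gamma$-invariant sublattice containing the classes of all members of $\mathcal C$. Put $W_q=\ell^2(\Lambda'/q\Lambda')$. Let $\rho_q$ be the representation of $\Gamma$ on the orthogonal complement of the invariant vectors $W_q^\Gamma$. Call a set $\mathcal Q$ of moduli *expanding for $\Lambda'$* if $\bigoplus_{q\in\mathcal Q}\rho_q$ has a spectral gap.

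**Proposition 9.** *Let $M$ be any affine invariant manifold, and let $\mathcal Q$ be expanding for $\Lambda'$. There is $\eta=\eta(M,\Lambda',\mathcal Q)>0$ such that (2) holds for almost every $x$, all $q\in\mathcal Q$, all $\xi\in\Lambda_q$ and all $L\ge1$.*

We follow the circle-average method of [EM] and [NRW], including the truncation in the cusp. We apply it to vector-valued transforms, which avoids any loss in $q$.

*Proof.* Both $N$ and $c_q$ vanish outside $\Lambda'/q\Lambda'$. Regard $N(x;L,\cdot)$, $E(x;L,\cdot)$ and $c_q$ as vectors $\mathbf N_q(x;L)$, $\mathbf E_q(x;L)$ and $\mathbf c_q$ in $W_q$. Note that $\|\mathbf c_q\|\le\sum_\xi c_q(\xi)=c(\mathcal C)$. All implied constants below are independent of $q\in\mathcal Q$.

*Step 1. Circle averages.* For an equivariant map $F:X\to W_q$, define
$$A_tF(x)=\int_KF(g_tkx)\,dk,\qquad \Pi F=\int_M\operatorname{pr}F\,d\mu,$$
where $\operatorname{pr}$ is the orthogonal projection onto $W_q^\Gamma$. Both operators are contractions in $L^1$.

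In $L^2$, the operator $\Pi$ is the orthogonal projection onto the constant sections, and
$$\ker\Pi=\big(L^2_0(M)\otimes W_q^\Gamma\big)\oplus L^2(M;\rho_q).$$
By (C), and Theorem 3 applied to $\bigoplus\rho_q$, the direct sum of these kernels over $q\in\mathcal Q$ has a spectral gap. Pair $A_t(F-\Pi F)$ with $K$-invariant unit vectors in $\ker\Pi$ and apply (D). This gives
$$\|A_tF-\Pi F\|_{L^2}\ll e^{-\kappa t}\mathcal S(F),\tag{11}$$
with $\kappa\in(0,1]$ independent of $q$.

*Step 2. A mean estimate.* We claim that
$$\int_M\|\mathbf E_q(x;L)\|\,d\mu\ll L^{2-\kappa/8}\qquad(L\ge1).\tag{12}$$

Put $e^t=L$ and $\delta=L^{-\kappa/8}$. Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with integral $1$. Choose a smooth $\chi_\delta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$, vanishes beyond $1+\delta$, and satisfies $|\chi_\delta'|\ll\delta^{-1}$. Define
$$\psi(u,v)=\chi(u/v)\chi_\delta(v)\quad(v>0),\qquad\psi(u,v)=0\quad(v\le0).$$
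This function is bounded, smooth away from the origin, and supported in the disc of radius $3$. Its angular derivative is $O(\delta^{-1})$, and $\int\psi=\frac12+O(\delta)$.

With $(e_\xi)$ the standard basis of $W_q$, put
$$\widehat\psi(x)=\sum_{\gamma\in\mathcal C(x)}\psi(\operatorname{hol}\gamma)\,e_{[\gamma]\bmod q}.$$
This map is equivariant, and (B) gives $\Pi\widehat\psi=\mathbf c_q\int\psi$. By (A),
$$\|\widehat\psi(x)\|\ll\ell(x)^{-3/2},\qquad\|\partial_\theta\widehat\psi(x)\|\ll\delta^{-1}\ell(x)^{-3/2}.$$

Let $F=\widehat\psi\cdot\mathbf 1_{\{\ell\ge\delta^4\}}$. Since $\ell$ is $K$-invariant, $\mathcal S(F)\ll\delta^{-7}$. Since $\ell^{-7/4}$ is integrable, $\|\widehat\psi-F\|_{L^1}\ll\delta$. So (11) gives
$$\Big\|A_t\widehat\psi-\mathbf c_q\!\int\psi\Big\|_{L^1}\ll L^{-\kappa}\delta^{-7}+\delta\ll\delta.\tag{13}$$

A saddle connection of length $r$ contributes to $A_t\widehat\psi$ with weight
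$$\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\chi(L^2\tan\theta)\,\chi_\delta\Big(\frac{r\cos\theta}{L}\Big)\,d\theta .$$
For $r\le L$ this weight equals
$$m:=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\chi(L^2\tan\theta)\,d\theta=\frac{1+O(L^{-4})}{2\pi L^2},$$
and $m\asymp L^{-2}$. The weight always lies in $[0,m]$. It vanishes for $r>(1+3\delta)L$, because $\cos\theta\ge(1+\delta)^{-1}$ on the support of the integrand. Hence, in every coordinate,
$$\mathbf N_q(x;L)\le m^{-1}A_t\widehat\psi(x)\le\mathbf N_q(x;(1+3\delta)L).$$

By (B), the $\ell^1$ norm of the difference of the two outer vectors has integral $O(\delta L^2)$. Also $m^{-1}\int\psi=\pi L^2+O(\delta L^2)$. Together with (13), this proves (12).

*Step 3. The pointwise estimate.* Put $\eta=\kappa/32$ and $L_n=n^{1/\eta}$. Define a function on $M$ by
$$Y_n(x)=L_n^{-2}\sum_{q\in\mathcal Q,\ q\le n}\|\mathbf E_q(x;L_n)\| .$$
By (12), $\int Y_n\,d\mu\ll n^{-3}$. So $\sum_n nY_n(x)<\infty$ for almost every $x$, and for such $x$ we have $Y_n(x)\ll_x1/n$.

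Let $L_n\le L\le L_{n+1}$, so that $n\asymp L^\eta$.

- If $q\le n$, use the bounds on $Y_n$ and $Y_{n+1}$, the monotonicity of $N$ in $L$, and $L_{n+1}^2-L_n^2\ll L^2/n$. They give $E(x;L,\xi)\ll_xL^2/n$.
- For every $q$, Theorem 2 and (6) give $E(x;L,\xi)\ll_x1+L^2/q^2$. If $q>n$, this is again $O_x(L^2/n)$.

Both bounds in (2) follow. ∎

## 6. Monodromy

### Strata

The next lemma is essentially known; compare [AMY], [GR], [CS] and the appendix to [MR]. We give a short proof that covers all components and the prime $2$. It uses the Dehn twists of [AMY, GR] and the following theorem.

**Janssen's theorem** ([Ja, Theorem 2.5]; see also [Sc]). Let $V$ be a lattice with an integral alternating form, and let $j:V\to V^*$ be the induced map. Let $\Delta\subset V$, and let $\Gamma_\Delta$ be the group generated by the transvections along elements of $\Delta$. Suppose that $\Delta$ generates $V$, is a single $\Gamma_\Delta$-orbit, and contains two elements with product $1$. Then $\Gamma_\Delta$ contains every isometry of $V$ that acts trivially on $V^*/j(2V)$.

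**Lemma 10.** *Let $M$ be a component of a stratum. The image of $\Gamma$ in $\operatorname{Aut}(\Lambda)$ contains every automorphism $A$ such that $(A-1)\Lambda\subset2H$ and $A|_H$ is symplectic.*

*Proof.* By Veech's construction [V1], $M$ contains the unit-area rescalings of the suspensions of some irreducible pair of permutations $(\pi_{\rm t},\pi_{\rm b})$. Use the polygons with sides
$$\big(\lambda_\alpha,\ \pi_{\rm b}(\alpha)-\pi_{\rm t}(\alpha)\big),\qquad\lambda_\alpha>0,$$
arranged in the order $\pi_{\rm t}$ along the top and $\pi_{\rm b}$ along the bottom. The parameter set is convex, so this family lifts to $X$.

Let $\gamma_\alpha$ be the closed curve that joins the midpoints of the two sides labelled $\alpha$ inside the polygon. If $\lambda_\alpha$ is much larger than the other lengths, $\gamma_\alpha$ can be taken straight. It is then the core of a cylinder. Shearing this cylinder joins the marked surface, within $X$, to its image under the Dehn twist about $\gamma_\alpha$. So all these twists lie in $\Gamma$.

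The $\gamma_\alpha$ form a basis of $V=H_1(S\setminus\Sigma;\mathbb Z)$, dual to the basis of $\Lambda$ given by the sides. We have $\gamma_\alpha\cdot\gamma_\beta=\pm1$ when $\alpha$ and $\beta$ occur in opposite orders in the two rows. By irreducibility, the graph formed by these pairs is connected.

For such a pair, the two transvections generate $\mathrm{SL}_2(\mathbb Z)$ on $\mathbb Z\gamma_\alpha+\mathbb Z\gamma_\beta$. Hence all the $\gamma_\alpha$ lie in one orbit $\Delta$ of the group generated by their transvections. That group equals $\Gamma_\Delta$, since the transvections along $\Delta$ are conjugates of its generators.

Janssen's theorem therefore applies. By Lefschetz duality, $V^*=\Lambda$ and $j(V)=H$. The automorphisms in the statement are dual to isometries of $V$ acting trivially on $V^*/j(2V)$. ∎

*Proof of Theorem 1.* Let $\Lambda'$ be the lattice of classes whose boundary is a multiple of $z'-z$. The image of $\Gamma$ in $\operatorname{Aut}(\Lambda')$ lies in $\mathrm{Sp}(H)$ if $z=z'$, and in $H\rtimes\mathrm{Sp}(H)$ otherwise. By Lemma 10, it contains the level-two subgroup $\mathrm{Sp}(H)[2]$, respectively $2H\rtimes\mathrm{Sp}(H)[2]$. So it has finite index.

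For $g\ge2$, both $\mathrm{Sp}_{2g}(\mathbb Z)$ and $\mathbb Z^{2g}\rtimes\mathrm{Sp}_{2g}(\mathbb Z)$ have property (T) [BHV, Bu2], and so do their subgroups of finite index. Hence the set of all positive integers is expanding for $\Lambda'$. Proposition 9 gives (2).

A closed saddle connection is a simple closed curve with nonzero holonomy, so its class is primitive in $H$. Thus $N$ and $c_q$ vanish outside $\Omega_q$ in both cases.

Put $q_0=\gcd(q,2)$. The reduction $\Omega_q\to\Omega_{q_0}$ is onto, with fibres of equal size. We claim that each fibre lies in a single $\Gamma$-orbit.

If $z\ne z'$, the translations by $2H$ act transitively on each fibre.

If $z=z'$, two elements of a fibre lift to primitive vectors $v,v'\in H$ with $v\equiv v'\pmod 2$. For odd $q$ this uses the Chinese remainder theorem. Choose $A\in\mathrm{Sp}(H)$ with $Av=v'$. The stabilizer of $v$ in $\mathrm{Sp}(H)$ maps onto the stabilizer of $v\bmod2$ in $\mathrm{Sp}(H/2H)$, as one sees from their common description as a Heisenberg group extended by $\mathrm{Sp}_{2g-2}$. So we may take $A\equiv1\pmod2$, and the claim follows.

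The function $c_q$ is $\Gamma$-invariant, hence constant on these fibres. Summation over fibres commutes with averaging over $\Gamma$, so it takes $c_q$ to $c_{q_0}$. This gives (3). ∎

### Affine invariant manifolds

We use three results.

- **Filip** [Fi]: the cone over an affine invariant manifold is a quasi-projective variety.
- **Deligne** [De, 4.2.9]: for a smooth projective family over a smooth connected quasi-projective base, the identity component of the Zariski closure of the monodromy is semisimple.
- **Salehi Golsefidy** [SG, Theorem 1], extending Salehi Golsefidy–Varjú [SGV]: let an infinite finitely generated subgroup of $\mathrm{GL}_n(\mathbb Z)$ have a Zariski closure with perfect identity component. Then the Cayley graphs of its reductions modulo $q\in\mathcal Q_k$, for a fixed finite generating set, form an expander family.

*Proof of Theorem 4.* Adding a level structure gives a finite-index subgroup $\Gamma'\le\Gamma$ that acts freely. By Filip's theorem, $\Gamma'\backslash\mathbb R_{>0}X$ is a smooth quasi-projective variety carrying a family of curves. Its fundamental group surjects onto $\Gamma'$, so $\Gamma$ is finitely generated. By Deligne's theorem, the identity component $\mathbf G_0$ of the Zariski closure of $\Gamma$ acting on $H$ is semisimple, hence perfect.

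In case (a), take $\Lambda'=H$.

In case (b), take $\Lambda'=\Lambda$, and let $\mathbf G$ be the corresponding identity component. Since $\Gamma$ acts trivially on $\Lambda/H$, the kernel $U$ of the surjection $\mathbf G\to\mathbf G_0$ is a $\mathbf G_0$-submodule of $\operatorname{Hom}(\Lambda/H,H\otimes\mathbb C)$.

The group $\mathbf G_0$ is defined over $\mathbb Q$. If it fixed a nonzero vector of $H\otimes\mathbb C$, it would fix a nonzero vector of $H$, and that vector would have a finite $\Gamma$-orbit. So $U$ is a sum of nontrivial irreducible modules. Therefore $[\mathbf G,U]=U$, and $\mathbf G$ is perfect.

In both cases, the images of $\Gamma$ in $\mathrm{GL}(\Lambda'/q\Lambda')$, for $q\in\mathcal Q_k$, form an expander family. Each $\rho_q$ is a sum of nontrivial irreducible representations of the corresponding finite group. So $\mathcal Q_k$ is expanding for $\Lambda'$, and Proposition 9 applies. ∎

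*Proof of Corollary 5.* We have
$$L^2_0(\Gamma(q)\backslash X)=L^2_0(M)\oplus L^2\big(M;\ell^2_0(\Gamma/\Gamma(q))\big).$$
The representation $\bigoplus_q\ell_0^2(\Gamma/\Gamma(q))$ has a spectral gap over the stated set of moduli. For general $M$ this is the expansion just proved, and for strata it follows from property (T). Apply Theorem 3 and (C). ∎
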